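\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{hyp}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Wp}{\mathcal{W}_{p'}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\lqq}{\leqslant}
\newcommand{\gqq}{\geqslant}

\title[A short proof of profile cutoff thermalization]{A short proof of profile cutoff thermalization for L\'evy-driven Ornstein-Uhlenbeck systems in the Wasserstein distance}
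\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short, self-contained proof of the theorem of Barrera, H\"ogele and Pardo on \textit{profile cutoff thermalization} for Ornstein-Uhlenbeck systems with $\e$-small L\'evy noise. The inequalities of Jensen and Minkowski reduce the renormalized Wasserstein distance of order $p\gqq 1$ to the square root of a trigonometric polynomial, and a trigonometric polynomial with a limit at infinity is constant. The latter fact yields at once the characterization of the profile, its error bound, and the \textit{normal growth condition}, which becomes a comparison of coefficients. It also gives a finite algebraic criterion that needs no non-resonance assumption. The abstract profile and the window cutoff for all $p>0$ are proved as well. As illustrations we treat the linear oscillator and a resonant system which has a profile without normal growth.
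\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A family of ergodic processes shows cutoff thermalization, or the cutoff phenomenon, if its distance to equilibrium collapses within a window which is short compared with the time elapsed before. The concept goes back to the study of card shuffling, see Aldous and Diaconis \cite{AD}. This note concerns its small noise version for the equation
\begin{equation}\label{eq:sde}
\ud X^\e_t=-\qQ X^\e_t\,\ud t+\e\,\ud L_t,\qquad X^\e_0=x\in\RR^d\setminus\{0\},
\end{equation}
where $-\qQ$ is a stable matrix and $L$ is a possibly degenerate L\'evy process with a finite $p$-th moment. Let $\mu^\e$ be the equilibrium law. The main theorem of Barrera, H\"ogele and Pardo \cite[Theorem~3.1]{BHP} says that for $p\gqq1$ and an explicit time scale $\ft^x_\e$ the profile
\[
\pP_x(r)=\lim_{\e\to0}\e^{-1}\,\mathcal{W}_p(X^\e_{\ft^x_\e+r}(x),\mu^\e),\qquad r\in\RR,
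\]
exists exactly when a certain limit set $\omega(x)$ lies on a sphere. The profile is then an exponential function, and the convergence comes with error bounds. Theorems~3.2--3.4 of \cite{BHP} add an orthogonality criterion in the non-resonant case, an abstract profile for all $p>0$, and window cutoff. We prove all four results under the same numbers, and use no lemma of \cite{BHP}. A few details of the printed statement are false if read literally. Remark~\ref{rem:literal} gives the counterexamples and the necessary adjustments.

Small noise cutoff was first studied in total variation, by Barrera and Jara \cite{BJ0,BJ} for Brownian noise and by Barrera and Pardo \cite{BP} for \eqref{eq:sde}. The asymptotics of $e^{-\qQ t}x$ and the role of $\omega(x)$ come from \cite{BJ}. The proof in \cite{BHP} combines them with the metric properties of $\mathcal{W}_p$, the shift linearity $\mathcal{W}_p(u+U,U)=|u|$, and an ergodic estimate obtained by disintegration. It passes through a replacement proposition and the abstract profile theorem, of which the main theorem is a special case. The orthogonality criterion takes a separate argument \cite[Appendix~E]{BHP}, based on the density of irrational flows on the torus and a four-step evaluation of a real quadratic expression at selected points.

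Later work has widened the scope of these results. The nonlinear version \cite{BHP2} follows the same scheme and keeps the non-resonance assumption. The version for general linear processes \cite{BHIV} is again formulated through shift distances on $\omega(x)$. The non-asymptotic bounds of Barrera and H\"ogele \cite{BH} are applied there to simple and window cutoff. Compared with these works, the present proof is simpler in three respects.

(1) For $p\gqq 1$ all that is needed about the Wasserstein distance is its definition and the single line \eqref{eq:sandwich}. The triangle inequality for $\mathcal{W}_p$, shift distances, disintegration and the abstract theorem do not enter.

(2) The set $\omega(x)$ is replaced by one scalar trigonometric polynomial. A time average shows that it converges only if it is constant (Lemma~\ref{lem:constant}). The equivalences of the main theorem then take one line each, and the error bound follows from the constancy.

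(3) The orthogonality criterion is read off from the coefficients of the same polynomial, with no dynamics on the torus. The vanishing of these coefficients characterizes the profile in the resonant case too. We have not found this criterion in the literature.

The individual tools are not new. The lower bound by the difference of the means is the idea behind shift linearity in \cite[Lemma~2.2]{BHP}. It is applied directly to the Ornstein-Uhlenbeck marginals in \cite[Section~2]{BH}, where a form of the coupling in Lemma~\ref{lem:erg} also appears. Inequality \eqref{eq:key} itself is from \cite{BHP}, and for $p<1$ we only condense the argument given there. Lemma~\ref{lem:leading} is \cite[Lemma~B.1]{BJ}, which we reprove. Lee, Ramil and Seo \cite{LRS} phrase the profile criterion for underdamped Langevin dynamics in total variation as the existence of a scalar limit. Recovering coefficients by time averages is the classical device of Bohr \cite{Bohr}.

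Section~\ref{s:setup} fixes the setting and proves three short lemmas. Section~\ref{s:main} derives the key estimates and states the theorems. Sections~\ref{s:physics} and~\ref{s:conceptual} contain one example each. The theorems are proved in the appendices.

\section{\textbf{The setup}}\label{s:setup}

We write $|\cdot|$ for the Euclidean norm and for the associated operator norm. For $u,v\in\CC^d$ we set $u\cdot v=\sum_j u_jv_j$, \textit{without} complex conjugation.

\subsection{\textbf{The L\'evy noise and the Ornstein-Uhlenbeck process}}
Let $L$ be a L\'evy process in $\RR^d$ with jump measure $\nu$, let $\qQ$ be a real $d\times d$ matrix, and let $0<p\lqq\infty$. Throughout, $p'$ denotes a finite number in $(0,p]$, and $\beta:=\min\{1,p'\}$.

\begin{hyp}[Moments]\label{hyp:moments}
We have $\int_{|z|>1}|z|^{p'}\nu(\ud z)<\infty$ for every finite $p'\in(0,p]$.
\end{hyp}

\begin{hyp}[Stability]\label{hyp:stable}
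Every eigenvalue of $\qQ$ has positive real part.
\end{hyp}

Both hypotheses are in force from now on, and $x\neq0$ is fixed. The solution of \eqref{eq:sde} is
\begin{equation}\label{eq:voc}
X^\e_t(x)=e^{-\qQ t}x+\e\,\oO_t,\qquad
\oO_t:=\int_0^te^{-\qQ(t-s)}\ud L_s=L_t-\int_0^t\qQ e^{-\qQ(t-s)}L_s\,\ud s .
\end{equation}

\subsection{\textbf{The leading term of $e^{-\qQ t}x$}}

\begin{lem}\label{lem:leading}
There are $\fq>0$, $\ell\in\{1,\dots,d\}$, a finite nonempty set $\Theta=-\Theta\subset\RR$ and linearly independent vectors $v_\theta\in\CC^d$, $\theta\in\Theta$, with $v_{-\theta}=\bar v_\theta$, such that, as $t\to\infty$,
\begin{equation}\label{eq:leading}
e^{-\qQ t}x=t^{\ell-1}e^{-\fq t}\big(V(t)+o(1)\big),\qquad V(t):=\sum_{\theta\in\Theta}e^{i\theta t}v_\theta\in\RR^d .
\end{equation}
\end{lem}

\begin{proof}
Decompose $x=\sum_\la x_\la$ along the generalized eigenspaces of $\qQ$. Then
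\begin{equation}\label{eq:expansion}
e^{-\qQ t}x=\sum_\la\sum_{j=0}^{d-1}t^je^{-\la t}x_{\la,j},\qquad x_{\la,j}:=\frac{(\la-\qQ)^jx_\la}{j!}.
\end{equation}
Among the nonzero terms keep those with the smallest $\mathsf{Re}(\la)=:\fq$, and among these the ones with the largest $j=:\ell-1$. For the terms kept, write $\la=\fq-i\theta$ and $v_\theta=x_{\la,\ell-1}$. All other terms are $o(t^{\ell-1}e^{-\fq t})$. The $v_\theta$ are independent because they are nonzero and lie in different generalized eigenspaces. Since $\qQ$ and $x$ are real, $x_{\bar\la,j}=\overline{x_{\la,j}}$, which gives the symmetry.
\end{proof}

Applied to a basis, \eqref{eq:expansion} also shows that $|e^{-\qQ t}|$ decays exponentially.

Let $\omega(x)$ be the set of accumulation points of $V(t)$ as $t\to\infty$, and let $F:\RR^d\to\RR$ be continuous. Since $V$ is bounded, the accumulation points of $F(V(t))$ form the set $F(\omega(x))$. Hence
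\begin{equation}\label{eq:omega}
\lim_{t\to\infty}F(V(t))=c\qquad\Longleftrightarrow\qquad F=c\ \text{ on }\omega(x).
\end{equation}
Our central object is the trigonometric polynomial
\begin{equation}\label{eq:trig}
|V(t)|^2=V(t)\cdot V(t)=\sum_\sigma c_\sigma e^{i\sigma t},\qquad
c_\sigma:=\sum_{\theta,\eta\in\Theta:\ \theta+\eta=\sigma}v_\theta\cdot v_\eta .
\end{equation}
Its constant term is $c_0=K^2$, where $K:=\big(\sum_\theta|v_\theta|^2\big)^{1/2}>0$.

\begin{lem}[Convergent means constant]\label{lem:constant}
The following are equivalent.
\begin{itemize}
\item[a)] The norm $|\cdot|$ is constant on $\omega(x)$.
\item[b)] $|V(t)|$ converges as $t\to\infty$.
\item[c)] $c_\sigma=0$ for all $\sigma\neq0$.
\item[d)] $|V(t)|=K$ for all $t\in\RR$.
\end{itemize}
\end{lem}

\begin{proof}
The implications c)$\Rightarrow$d)$\Rightarrow$a) are clear, and a)$\Rightarrow$b) is \eqref{eq:omega}. Assume b), say $|V(t)|^2\to c$, and let $\sigma\neq0$. For $s\neq 0$ the average of $e^{ist}$ over $[0,T]$ tends to $0$ as $T\to\infty$. Therefore
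\[
c_\sigma=\lim_{T\to\infty}\frac1T\int_0^T\big(|V(t)|^2-c\big)e^{-i\sigma t}\,\ud t .
\]
The integrand tends to $0$, so $c_\sigma=0$.
\end{proof}

\begin{rem}\label{rem:data}
By linear independence, $\sum_\theta z_\theta v_\theta$ does not vanish on the compact set where all $|z_\theta|=1$. Hence there are constants with
\begin{equation}\label{eq:bounds}
0<K_-\lqq|V(t)|\lqq K_+<\infty\qquad\text{for all }t .
\end{equation}
Thus $\fq$ and $\ell$ are determined by the order of magnitude of $|e^{-\qQ t}x|$. Then \eqref{eq:leading} determines $V$ up to $o(1)$, and hence exactly, by time averaging. So our data are those of \cite[Lemma~2.1]{BHP}, with the vectors indexed by their frequencies. As noted in \cite{BHIV}, the frequencies must be allowed to range over $\RR$ rather than $[0,2\pi)$.
\end{rem}

\subsection{\textbf{The Wasserstein distance $\Wp$}}
For a random vector $U$ let $\|U\|_{p'}:=\EE[|U|^{p'}]^{\min\{1,1/p'\}}$. This functional is subadditive and homogeneous of degree $\beta$. By definition
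\[
\Wp(\mu_1,\mu_2):=\inf\|U-U'\|_{p'},
\]
where the infimum runs over all couplings $(U,U')$ of $\mu_1$ and $\mu_2$. A random vector in an argument of $\Wp$ stands for its law.

\subsection{\textbf{The limiting distribution $\mu^\e$}}
We use two classical facts on L\'evy processes. First, Hypothesis~\ref{hyp:moments} implies $\EE[\sup_{s\lqq t}|L_s|^{p'}]<\infty$ for all $t$ \cite[Theorems~25.3 and~25.18]{Sato}. By \eqref{eq:voc} this gives $\|\oO_t\|_{p'}<\infty$. Secondly, under Hypothesis~\ref{hyp:stable} and $\int_{|z|>1}\ln|z|\,\nu(\ud z)<\infty$, the vector $\oO_t$ converges in law to some $\oO_\infty$, and the law $\mu^\e$ of $\e\oO_\infty$ is the unique invariant law of \eqref{eq:sde} \cite[Theorem~4.1]{SY}.

\begin{lem}\label{lem:erg}
We have $\|\oO_\infty\|_{p'}<\infty$ and $\Wp(\oO_t,\oO_\infty)\lqq|e^{-\qQ t}|^\beta\,\|\oO_\infty\|_{p'}$ for all $t\gqq0$.
\end{lem}

\begin{proof}
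Cutting $[0,n]$ into unit intervals gives $\oO_n=\sum_{k=0}^{n-1}e^{-\qQ k}\xi_k$, where each $\xi_k$ has the law of $\oO_1$. Hence $\|\oO_n\|_{p'}\lqq\|\oO_1\|_{p'}\sum_{k\gqq0}|e^{-\qQ k}|^\beta<\infty$, and Fatou's lemma carries this bound over to $\oO_\infty$. Now take $\oO_\infty$ independent of $L$. By invariance, $(\oO_t,\ \oO_t+e^{-\qQ t}\oO_\infty)$ is a coupling of $\oO_t$ and $\oO_\infty$, and its cost is $\|e^{-\qQ t}\oO_\infty\|_{p'}$.
\end{proof}

\section{\textbf{The main results}}\label{s:main}

\subsection{\textbf{The derivation of the cutoff}}
By \eqref{eq:voc} and homogeneity, the renormalized distance is
\begin{equation}\label{eq:D}
D_\e(t):=\frac{\Wp(X^\e_t(x),\mu^\e)}{\e^\beta}=\Wp\big(y_\e(t)+\oO_t,\oO_\infty\big),\qquad y_\e(t):=\frac{e^{-\qQ t}x}{\e}.
\end{equation}
A \textit{window} is a family $w_\e$ with $w_\e\to w>0$ as $\e\to 0$. Given a window and $r\in\RR$, put
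\[
\ft^x_\e:=\frac{|\ln\e|}{\fq}+\frac{\ell-1}{\fq}\ln|\ln\e|,\qquad
T_\e:=\ft^x_\e+r\,w_\e,\qquad a_r:=\frac{e^{-r\fq w}}{\fq^{\ell-1}} .
\]
We always take $\e$ so small that $T_\e>0$. The map $\e\mapsto\ft^x_\e$ is a decreasing bijection from $(0,1/e)$ onto $(1/\fq,\infty)$. Thus a limit along $\ft^x_\e$ as $\e\to0$ is the same thing as a limit as $t\to\infty$. Since
\[
\e^{-1}T_\e^{\ell-1}e^{-\fq T_\e}=\big(T_\e/|\ln\e|\big)^{\ell-1}e^{-r\fq w_\e}\longrightarrow a_r,
\]
Lemma~\ref{lem:leading} gives
\begin{equation}\label{eq:drift}
y_\e(T_\e)=a_rV(T_\e)+o(1)\qquad\text{as }\e\to0 .
\end{equation}

\subsubsection{\textbf{The key estimate for $p'\gqq1$}}
Write $y=y_\e(t)$, let $(U,U')$ be any coupling of $\oO_t$ and $\oO_\infty$, and put $Y=U-U'$. The inequalities of Jensen and Minkowski give
\begin{equation}\label{eq:sandwich}
|y|-|\EE Y|\ \lqq\ |y+\EE Y|\ \lqq\ \|y+Y\|_{p'}\ \lqq\ |y|+\|Y\|_{p'} .
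\end{equation}
The vector $\EE Y$ is the same for all couplings, so $|\EE Y|\lqq\inf\|Y\|_{p'}=\Wp(\oO_t,\oO_\infty)$. Taking the infimum in \eqref{eq:sandwich}, we obtain
\begin{equation}\label{eq:key}
\big|D_\e(t)-|y_\e(t)|\big|\lqq\Wp(\oO_t,\oO_\infty).
\end{equation}
With Lemma~\ref{lem:erg} and \eqref{eq:drift} this yields
\begin{equation}\label{eq:master}
D_\e(T_\e)=a_r\,|V(T_\e)|+o(1)\qquad\text{as }\e\to0 .
\end{equation}

\subsubsection{\textbf{The key estimate for arbitrary $p'>0$}}
This paragraph is needed only for Theorems~\ref{th:abstract} and~\ref{th:window}. It uses the triangle inequality for $\Wp$ \cite[Chapter~6]{Villani}; for $p'<1$, note that $\Wp$ is the distance of order $1$ for the metric $|u-u'|^{p'}$. Let $\Phi(u):=\Wp(u+\oO_\infty,\oO_\infty)$. Then
\begin{equation}\label{eq:Phi}
|\Phi(u)-\Phi(u')|\lqq|u-u'|^\beta,\qquad |u|^\beta-2\|\oO_\infty\|_{p'}\lqq\Phi(u)\lqq|u|^\beta .
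\end{equation}
Indeed, both upper bounds follow from $\Wp(u+\oO_\infty,u'+\oO_\infty)\lqq|u-u'|^\beta$, and the lower bound follows from $|u|^\beta\lqq\|u+U-U'\|_{p'}+\|U\|_{p'}+\|U'\|_{p'}$. Moreover,
\[
|D_\e(t)-\Phi(u)|\lqq\Wp\big(y_\e(t)+\oO_t,u+\oO_\infty\big)\lqq|y_\e(t)-u|^\beta+\Wp(\oO_t,\oO_\infty).
\]
Choosing $t=T_\e$ and $u=a_rV(T_\e)$, we obtain from Lemma~\ref{lem:erg} and \eqref{eq:drift}
\begin{equation}\label{eq:master2}
D_\e(T_\e)=\Phi\big(a_rV(T_\e)\big)+o(1)\qquad\text{as }\e\to0 .
\end{equation}

\subsection{\textbf{The first main result: profile cutoff thermalization}}

\subsubsection{\textbf{The explicit profile for $p\gqq1$}}
We call $(\qQ,x)$ \textit{generic} if $\qQ$ is diagonalizable over $\CC$ and $\fq$ is the smallest real part of an eigenvalue of $\qQ$. This includes the generic case of \cite[Remark~3.5]{BHP}, where the eigenvalues are simple. We then write $\fq+\fg$ for the next larger real part, with $\fg=\infty$ if there is none.

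\begin{thm}[\textbf{Cutoff thermalization profile}]\label{th:profile}
Assume Hypotheses~\ref{hyp:moments} and~\ref{hyp:stable} with $1\lqq p\lqq\infty$, and let $x\neq0$. The following are equivalent.
\begin{enumerate}
\item[i)] The set $\omega(x)$ lies on a sphere centered at the origin.
\item[ii)] For every finite $p'\in[1,p]$, every window $w_\e\to w>0$ and every $r\in\RR$,
\[
\lim_{\e\to0}\frac{\Wp(X^\e_{\ft^x_\e+r w_\e}(x),\mu^\e)}{\e}=\pP_x(r):=\frac{e^{-r\fq w}}{\fq^{\ell-1}}\,|v|,
\]
where $v$ is an arbitrary element of $\omega(x)$.
\item[iii)] The limit in ii) exists for $r=0$ and one finite $p'\in[1,p]$.
\item[iv)] $\sum_{\theta+\eta=\sigma}v_\theta\cdot v_\eta=0$ for every $\sigma\neq0$.
\end{enumerate}
In this case $|v|=K=|\sum_\theta v_\theta|$ on $\omega(x)$, and for $p'$, $w_\e$, $r$ as in ii),
\begin{equation}\label{eq:error}
|D_\e(T_\e)-\pP_x(r)|\lqq\Wp(\oO_{T_\e},\oO_\infty)+\Big|\frac{|e^{-\qQ T_\e}x|}{\e}-\pP_x(r)\Big| .
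\end{equation}
If in addition $(\qQ,x)$ is generic, there is a constant $C$, independent of $\e$, such that for small $\e$
\begin{equation}\label{eq:rate}
|D_\e(T_\e)-\pP_x(r)|\lqq C\big(\e^{\min\{1,\fg/\fq\}}+|w_\e-w|\big).
\end{equation}
In particular, the error is $O(\e^{\min\{1,\fg/\fq\}})$ for a constant window.
\end{thm}

\noindent The proof is in Appendix~\ref{ap:profile}. Items iii) and iv) are additions to the statement in \cite{BHP}.

\begin{rem}\label{rem:literal}
Apart from these additions, Theorem~\ref{th:profile} departs from \cite[Theorem~3.1]{BHP} only where the literal statement fails.
\begin{enumerate}
\item There, \eqref{eq:error} is printed with $\oO_{\ft^x_\e}$ in place of $\oO_{T_\e}$, and \eqref{eq:rate} without $|w_\e-w|$. Take $d=1$, $\qQ=1$, $x=1$ and $L_t=t$. Then $D_\e(T_\e)=(1-\e)e^{-rw_\e}$ and $\pP_x(r)=e^{-rw}$. For $w_\e\equiv1$ the error is $\e e^{-r}$, while the printed form of \eqref{eq:error} bounds it by $\e$, which is false for $r<0$. This also shows that $C$ must depend on $r$. For $w_\e=1+1/|\ln\e|$ and $r\neq0$ the error has order $1/|\ln\e|$, so the term $|w_\e-w|$ is needed.
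\item As in \cite{BHP}, $p=\infty$ means that all moments are finite. The order $p'$ must nevertheless be finite. For scalar Brownian noise, $X^\e_t(x)$ and $\mu^\e$ are Gaussian with different variances, so their $\mathcal{W}_\infty$-distance is infinite for all $t$.
\end{enumerate}
\end{rem}

Write $v_\theta=\hat v_\theta+i\check v_\theta$ with $\hat v_\theta,\check v_\theta\in\RR^d$, and set $v_0:=0$ if $0\notin\Theta$.

\begin{thm}[\textbf{Normal growth}]\label{th:normal}
In the setting of Theorem~\ref{th:profile}, suppose that the positive elements $\theta_1,\dots,\theta_n$ of $\Theta$ are linearly independent over $\mathbb{Q}$. Then i)--iv) hold if and only if
\begin{equation}\label{eq:normal}
(v_0,\hat v_{\theta_1},\check v_{\theta_1},\dots,\hat v_{\theta_n},\check v_{\theta_n})\ \text{ is orthogonal}\quad\text{and}\quad|\hat v_{\theta_k}|=|\check v_{\theta_k}|\ \text{ for }k=1,\dots,n .
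\end{equation}
\end{thm}

\noindent The proof is in Appendix~\ref{ap:normal}. Our assumption follows from the non-resonance condition of \cite{BHP}, which asks that $\sum_kh_k\theta_k\notin2\pi\mathbb{Z}$ for all $h\in\mathbb{Z}^n\setminus\{0\}$.

\subsubsection{\textbf{The abstract profile for $p>0$}}

\begin{thm}[\textbf{Abstract profile}]\label{th:abstract}
Assume Hypotheses~\ref{hyp:moments} and~\ref{hyp:stable} with $0<p\lqq\infty$, let $x\neq0$, and fix a finite $p'\in(0,p]$. The following are equivalent.
\begin{enumerate}
\item[i)] For every $a>0$ the function $u\mapsto\Wp(au+\oO_\infty,\oO_\infty)$ is constant on $\omega(x)$.
\item[ii)] The limit $\lim_{\e\to0}D_\e(\ft^x_\e+rw_\e)$ exists for every window and every $r\in\RR$.
\end{enumerate}
In this case the limit equals $\Wp(a_rv+\oO_\infty,\oO_\infty)$ for every $v\in\omega(x)$, and $\omega(x)$ lies on a sphere centered at the origin.
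\end{thm}

\subsection{\textbf{The second main result: window cutoff thermalization}}

\begin{thm}[\textbf{Window cutoff}]\label{th:window}
Assume Hypotheses~\ref{hyp:moments} and~\ref{hyp:stable} with $0<p\lqq\infty$, and let $x\neq0$. For every finite $p'\in(0,p]$ and every window,
\[
\lim_{r\to-\infty}\liminf_{\e\to0}D_\e(\ft^x_\e+rw_\e)=\infty
\qquad\text{and}\qquad
\lim_{r\to\infty}\limsup_{\e\to0}D_\e(\ft^x_\e+rw_\e)=0 .
\]
\end{thm}

\noindent Theorems~\ref{th:abstract} and~\ref{th:window} are proved in Appendix~\ref{ap:abstract}.

\section{\textbf{A physics example: the linear oscillator}}\label{s:physics}

Let $\qQ=\left(\begin{smallmatrix}0&-1\\ \kappa&\gamma\end{smallmatrix}\right)$ with $\kappa,\gamma>0$, as in \cite[Subsection~4.2]{BHP}, and let $x\neq0$. If $\gamma^2\gqq4\kappa$, the spectrum is real. Then $\omega(x)$ is a single point, and a profile exists for every order $p'$.

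If $\gamma^2<4\kappa$, then $\Theta=\{\pm\theta\}$ with $\theta>0$. Here $v_\theta$ is a nonzero multiple of the eigenvector $(1,-\la)$, where $\la=\gamma/2-i\theta$. Hence $c_{2\theta}=v_\theta\cdot v_\theta$ is a nonzero multiple of $1+\la^2$, which is not $0$ because $\mathsf{Re}(\la)>0$. By Lemma~\ref{lem:constant} and the last assertion of Theorem~\ref{th:abstract}, there is no profile for any order $p'>0$. For $p'\gqq1$ this is \cite[Lemma~4.2]{BHP}.

\section{\textbf{A conceptual example: a profile without normal growth}}\label{s:conceptual}

In dimension $d=4$ let $x=(3,0,1,0)$ and
\[
\qQ=I_4-S\begin{pmatrix}3J&0\\0&J\end{pmatrix}S^{-1},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
S=\begin{pmatrix}1&0&2&0\\0&1&0&2\\0&0&1&0\\0&0&0&3\end{pmatrix}.
\]
Then $e^{-\qQ t}x=e^{-t}V(t)$ with $V(t)=(\cos3t+2\cos t,\ \sin3t+2\sin t,\ \cos t,\ 3\sin t)$, and
\[
|V(t)|^2=(5+4\cos2t)+(5-4\cos2t)=10 .
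\]
For $p\gqq1$, Theorem~\ref{th:profile} gives the profile $\sqrt{10}\,e^{-rw}$. However, $v_1=\frac12(2,-2i,1,-3i)$ and $v_3=\frac12(1,-i,0,0)$ satisfy $\hat v_1\cdot\hat v_3=\frac12$, so \eqref{eq:normal} fails. The resonance $1+1=3-1$ allows the cancellation $c_2=v_1\cdot v_1+2\,v_3\cdot v_{-1}=-2+2$. Thus Theorem~\ref{th:normal} needs an assumption on the frequencies, whereas criterion iv) does not.

\appendix

\section{Proof of Theorem \ref{th:profile} (Cutoff thermalization profile)}\label{ap:profile}

\begin{proof}
By Lemma~\ref{lem:constant}, each of i) and iv) is equivalent to $|V|\equiv K$. If $|V|\equiv K$, then $|v|=K=|V(0)|$ on $\omega(x)$, and \eqref{eq:master} gives ii). Clearly ii) implies iii). If iii) holds, then $|V(\ft^x_\e)|$ converges by \eqref{eq:master}. That is, $|V(t)|$ converges as $t\to\infty$, and Lemma~\ref{lem:constant} gives i).

Estimate \eqref{eq:error} follows from \eqref{eq:key} at $t=T_\e$. In the generic case only $j=0$ occurs in \eqref{eq:expansion}. Hence $\ell=1$ and, since $|V|\equiv K$,
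\[
|e^{-\qQ t}|=O(e^{-\fq t}),\qquad |e^{-\qQ t}x|=e^{-\fq t}\big(K+O(e^{-\fg t})\big),
\]
with no remainder if $\fg=\infty$. Insert $e^{-\fq T_\e}=\e\,e^{-r\fq w_\e}$. The first term on the right of \eqref{eq:error} is $O(\e)$ by Lemma~\ref{lem:erg}. The second is at most $K|e^{-r\fq w_\e}-e^{-r\fq w}|+O(\e^{\fg/\fq})$. This proves \eqref{eq:rate}.
\end{proof}

\section{Proof of Theorem \ref{th:normal} (Normal growth)}\label{ap:normal}

\begin{proof}
A nonzero sum of two elements of $\Theta$ has the form $\pm\theta_j$, $\pm2\theta_j$, or $\pm\theta_j\pm\theta_k$ with $j\neq k$. By rational independence it determines its two summands up to order. Hence iv) reads
\[
v_\theta\cdot v_\eta=0\qquad\text{for all }\theta,\eta\in\Theta\text{ with }\theta+\eta\neq0 .
\]
Up to symmetry and complex conjugation, these products are
\[
v_\theta\cdot v_\theta=|\hat v_\theta|^2-|\check v_\theta|^2+2i\,\hat v_\theta\cdot\check v_\theta\quad(\theta>0),\qquad
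v_\theta\cdot v_{\pm\eta}=v_\theta\cdot\hat v_\eta\pm i\,v_\theta\cdot\check v_\eta\quad(\theta>\eta\gqq0).
\]
The first vanishes exactly when $\hat v_\theta$ and $\check v_\theta$ are orthogonal and of equal length. The second vanishes for both signs exactly when $v_\theta\cdot\hat v_\eta=v_\theta\cdot\check v_\eta=0$, that is, when $\hat v_\theta,\check v_\theta$ are orthogonal to $\hat v_\eta,\check v_\eta$. Together these conditions are \eqref{eq:normal}.
\end{proof}

\section{Proof of Theorems \ref{th:abstract} and \ref{th:window} (Abstract profile and window cutoff)}\label{ap:abstract}

\begin{proof}[Proof of Theorem \ref{th:abstract}]
Let $F=\Phi(a_r\,\cdot)$, which is continuous by \eqref{eq:Phi}. Under i), formulas \eqref{eq:omega} and \eqref{eq:master2} give ii) with the stated limit. Under ii), take $w_\e\equiv1$. By \eqref{eq:master2}, $F(V(t))$ converges as $t\to\infty$, so $F$ is constant on $\omega(x)$ by \eqref{eq:omega}. Since $a_r$ takes every positive value as $r$ varies, i) follows. Finally, \eqref{eq:Phi} gives $|u|^\beta=\lim_{a\to\infty}a^{-\beta}\Phi(au)$, so i) forces $|u|$ to be constant on $\omega(x)$.
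\end{proof}

\begin{proof}[Proof of Theorem \ref{th:window}]
By \eqref{eq:master2}, \eqref{eq:Phi} and \eqref{eq:bounds},
\[
(a_rK_-)^\beta-2\|\oO_\infty\|_{p'}\lqq\liminf_{\e\to0}D_\e(T_\e)\lqq\limsup_{\e\to0}D_\e(T_\e)\lqq(a_rK_+)^\beta .
\]
It remains to note that $a_r\to\infty$ as $r\to-\infty$, and $a_r\to0$ as $r\to\infty$.
\end{proof}

\end{document}
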